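\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\gO}{\Omega}
\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}
\newcommand{\gep}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{N,k}}

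\title[A short proof of cutoff for SEP with inhomogeneous conductances]
{A short proof of cutoff for the simple exclusion process with
inhomogeneous conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simple exclusion process, inhomogeneous conductances, mixing
time, cutoff, Cheeger inequality.\hspace{0.5cm}
\textit{AMS subject classification}: 60J27; 60K35; 60K37}

\begin{document}

\begin{abstract}
We consider the simple exclusion process with $k\le N/2$ particles on
$\lint 1,N\rint$, with a positive conductance on each edge. Yang proved
cutoff at time $(2\pi^2)^{-1}N^2\log k$ when the resistances obey a law of
large numbers, under pointwise bounds on the resistances and a polynomial
lower bound on $k$. We give a short, self-contained proof which needs only
the law of large numbers and $k\to\infty$, and which gives a window
$O(N^2)$. The main step is the inequality
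\[
\|\nu-\mu\|_{\TV}\;\le\;\frac{N}{\sqrt k}\sum_{x=1}^{N-1}\|\nu-\nu^x\|_{\TV}\,,
\]
where $\mu$ is the uniform law on configurations, $\nu$ is any law, and
$\nu^x$ is the image of $\nu$ under the exchange of the sites $x$ and $x+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
In the simple exclusion process on a segment, each site holds at most one
particle, and neighboring sites exchange their contents at a rate, called
the conductance, which may depend on the edge. We are interested in the
time needed to approach equilibrium in total variation from the worst
initial configuration; see \cite{Lig85} for the model and \cite{LP17} for
mixing times.

The answer is easy to guess. If $\gl$ is the spectral gap of a single
particle, the slowest Fourier mode of $k$ particles has mean of order
$ke^{-\gl t}$ and fluctuations of order $\sqrt k$. It stops being visible at
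time $(2\gl)^{-1}\log k$. The difficulty is to show that nothing else
remains visible at that time. The purpose of this paper is to do so by an
elementary argument.

\subsection{The simple exclusion process on a segment}
For unit conductances, Wilson \cite{Wil04} turned the guess above into a
lower bound and proved an upper bound twice as large. Lacoin \cite{Lac16}
closed the gap, using monotonicity and the censoring inequality of Peres and
Winkler \cite{PW13}.

Yang \cite[Theorem 2.6]{Yan24a} extended the result to inhomogeneous
conductances, and this is the theorem we reprove. The upper bound in
\cite{Yan24a} has two stages. Lacoin's censoring argument is first adapted
to the maximal initial configuration. General initial configurations are
then handled by a multiscale analysis, in the manner of \cite{LL20}, of the
area between two coupled height functions. The proof also relies on the
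asymptotics of eigenvalues and eigenfunctions obtained in \cite{Yan24b}.

\subsection{A short review of related results}
Two recent papers cover part of Yang's theorem. Tang and Yang \cite{TY26}
prove cutoff for the interchange process with inhomogeneous conductances,
again by censoring. By projection, they remove the pointwise hypotheses of
\cite{Yan24a} when $k/N$ has a limit in $(0,1)$. Hermon, Kozma and Salez
\cite{HKS26} prove cutoff for the exclusion process on a large class of
weighted graphs when $k=N^{1-o(1)}$, by combining the octopus inequality
\cite{CLR10}, a comparison of Dirichlet forms and Fourier analysis on the
slice. Both papers give the upper bound $(1+o(1))(2\gl)^{-1}\log N$, which
is too large by a factor $1/\varrho$ when $k=N^{\varrho}$ with $\varrho<1$.
On the other hand, they reach models that we do not treat. We also mention
\cite{Che26} for exclusion on tori and \cite{Def26} for the interchange
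process on a cycle.

\subsection{The method and its sources}
Our upper bound consists of two steps.
\begin{itemize}
\item[(1)] A law on configurations which is almost invariant under adjacent
transpositions is almost uniform (Proposition \ref{prop:cheeger}). This is
a Cheeger inequality, and it involves neither the dynamics nor the
conductances.
\item[(2)] The law of the process at time $t$ is almost invariant under the
transposition of $x$ and $x+1$. The error is controlled by two independent
walks started from these sites (Lemma \ref{lem:swap}).
\end{itemize}
All initial configurations and all $k$ are treated at once. We use no
monotonicity, censoring, stopping-time hierarchy or octopus inequality, and
no asymptotics of eigenfunctions.

To our knowledge, Proposition \ref{prop:cheeger} and its use for mixing
times are new. The tools are not. Step (1) rests on the Gaussian rotation
argument of Maurey and Pisier \cite{Pis86}. Transferring such inequalities
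to the simplex is a known device, see for instance \cite{BW09,Kla13}. Step
(2) runs backwards in time the classical coupling for adjacent
transpositions \cite{Ald83,Wil04}, and evaluates it by the Karlin--McGregor
formula \cite{KM59}. Pairs of walks stopped when they meet also appear in
\cite{Lac16}, \cite[Appendix C]{Yan24a} and \cite{TY26}, where they give a
rough upper bound. The lower bound is Wilson's method combined with negative
correlations, and we follow \cite[Proposition 1]{HKS26} closely. The
asymptotics of $\gl$ is proved in \cite{Yan24b}; we recover it by a standard
variational argument.

\section{Model and result}

\subsection{Model}
Write $\lint a,b\rint:=[a,b]\cap\bbZ$. Let $N\ge2$ and $1\le k\le N/2$; the
restriction on $k$ is harmless, since particles and holes can be exchanged.
For $1\le x<N$, let $c_x=c^{(N)}(x,x+1)>0$ be the conductance of the edge
$\{x,x+1\}$, and let $\tau_x$ be the transposition of $x$ and $x+1$. The
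state space and the generator are
\[
\gO_{N,k}:=\Big\{\xi\in\{0,1\}^{\lint 1,N\rint}:\ \sum_{x=1}^N\xi(x)=k\Big\}\,,
\qquad
(\cL_{N,k}f)(\xi):=\sum_{x=1}^{N-1}c_x\,[f(\xi\circ\tau_x)-f(\xi)]\,.
\]
The chain is irreducible, and reversible for the uniform law $\mu$ on
$\gO_{N,k}$. We denote by $\eta_t^\xi$ its state at time $t$ when it starts
from $\xi$, and by $P_t^\xi$ the law of $\eta_t^\xi$. For $\gep\in(0,1)$, set
\[
d_{N,k}(t):=\max_{\xi\in\gO_{N,k}}\|P_t^\xi-\mu\|_{\TV}\,,\qquad
\tmix(\gep):=\inf\{t\ge0:\ d_{N,k}(t)\le\gep\}\,.
\]
Let $L:=\cL_{N,1}$ be the generator of one particle, viewed as a symmetric
matrix indexed by $\lint 1,N\rint$, and let $\gl$ be the smallest positive
eigenvalue of $-L$. Finally, define
\[
r(1,m):=\sum_{x=1}^{m-1}\frac1{c_x}\,,\qquad R:=r(1,N)\,,\qquad
\gk:=NR\gl\,.
\]

\subsection{Results}
The only hypothesis on the environment in the main theorem is
\begin{equation}\label{LLN}
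\lim_{N\to\infty}\ \frac1N\max_{2\le m\le N}\big|r(1,m)-(m-1)\big|\;=\;0\,.
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{LLN}, and let $k=k_N\le N/2$ tend to infinity. Then, for every
$\gep\in(0,1)$,
\[
\lim_{N\to\infty}\frac{2\pi^2\,\tmix(\gep)}{N^2\log k_N}\;=\;1\,.
\]
In particular there is cutoff. Moreover,
$\tmix(\gep)=(2\gl)^{-1}\log k_N+O_\gep(N^2)$.
\end{theorem}

\begin{rem}
Theorem \ref{th:main} contains \cite[Theorem 2.6]{Yan24a}. That theorem
gives the same limit under \eqref{LLN} and three more assumptions:
$\max_x c_x^{-1}\le C\exp((\log N)^{\upsilon})$ for some $\upsilon<1$, a lower
bound on $\min_x c_x^{-1}$ which is much larger than $1/\log N$, and
$k_N\ge cN^\varrho$ for some $\varrho>0$.
\end{rem}

We deduce Theorem \ref{th:main} from an estimate which holds in every
environment.

\begin{theorem}\label{th:bounds}
For all $1\le k\le N/2$, all positive conductances and all $t\ge0$,
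\[
1-\frac{64\,\gk^2e^{2\gl t}}{k}\;\le\;d_{N,k}(t)\;\le\;4\gk\sqrt k\,e^{-\gl t}\,.
\]
\end{theorem}

\subsection*{Organization}
Section \ref{sec:prelim} contains a construction of the process and two
estimates on a single particle. The two halves of Theorem \ref{th:bounds}
are proved in Sections \ref{sec:lower} and \ref{sec:upper}. Theorem
\ref{th:main} is deduced at the end of Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A graphical construction}
Give each edge $\{x,x+1\}$ a Poisson clock of rate $2c_x$, and give each
ring a fair bit, all independently. At a ring with bit $1$, the two ends of
the edge exchange their contents. At a ring with bit $0$, nothing happens.
Suppose that the rings in $[0,t]$ occur, in chronological order, at the
edges $\{y_i,y_i+1\}$ with bits $b_i$, for $1\le i\le m$. Then
\begin{equation}\label{eq:product}
\eta_t^\xi\;=\;\xi\circ\tau_{y_1}^{b_1}\circ\cdots\circ\tau_{y_m}^{b_m}\,.
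\end{equation}

\subsection{The heat kernel of one particle}
Let $p_t(x,y):=e^{tL}(x,y)$. For $u:\lint 1,N\rint\to\bbR$, set
\[
\cE(u):=-\sum_{x=1}^Nu(x)\,Lu(x)=\sum_{x=1}^{N-1}c_x\,[u(x+1)-u(x)]^2\,.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_{x=1}^{N-1}|u(x+1)-u(x)|\;\le\;\sqrt{R\,\cE(u)}\,.
\end{equation}
A function with sum zero takes both a nonnegative and a nonpositive value,
so
\begin{equation}\label{eq:sup}
\max_x u(x)^2\;\le\;R\,\cE(u)\qquad\text{whenever }\sum_xu(x)=0\,.
\end{equation}
The upper bound will depend on the conductances only through
\[
W_t:=\max_y\ \sum_{x=1}^{N-1}|p_t(x+1,y)-p_t(x,y)|\,.
\]

\begin{lemma}\label{lem:heat}
We have $\gk\ge1$, and $NW_t\le\gk e^{-\gl t}$ for all $t\ge1/\gl$.
\end{lemma}

\begin{proof}
Let $\gl=\gl_1\le\dots\le\gl_{N-1}$ be the positive eigenvalues of $-L$, with
eigenfunctions $\phi_j$ orthonormal for the counting measure. Fix $y$, and
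let $w:=\sum_{j\ge1}\gl_j^{-1}\phi_j(y)\phi_j$. This function has sum zero
and $\cE(w)=w(y)$. By \eqref{eq:sup}, $w(y)^2\le R\,w(y)$, that is,
\[
\sum_{j\ge1}\gl_j^{-1}\phi_j(y)^2\;\le\;R\,.
\]
Summing over $y$ gives $1/\gl\le NR$, which is the first claim. If
$t\ge1/\gl$, the map $a\mapsto ae^{-at}$ decreases on $[\gl,\infty)$, and so
\[
\cE\big(p_t(\cdot,y)\big)=\sum_{j\ge1}\big(\gl_je^{-\gl_jt}\big)^2\,
\gl_j^{-1}\phi_j(y)^2\;\le\;R\,\big(\gl e^{-\gl t}\big)^2\,.
\]
Now \eqref{eq:CS} yields $W_t\le R\gl e^{-\gl t}$.
\end{proof}

\subsection{The spectral gap of one particle}

\begin{lemma}\label{lem:gap}
Under \eqref{LLN}, we have $\gk\to\pi^2$ and $N^2\gl\to\pi^2$.
\end{lemma}

\begin{proof}
Put $s_x:=r(1,x)/R$, so that $0=s_1<\dots<s_N=1$, and let
$s(a):=s_{\lceil Na\rceil}$ for $a\in(0,1]$. By \eqref{LLN}, $R/N\to1$ and
$\delta_N:=\sup_a|s(a)-a|\to0$. Let $\sd$ denote the standard deviation for
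the Lebesgue measure on $[0,1]$, and let $\mathcal H$ be the set of
absolutely continuous $\varphi:[0,1]\to\bbR$ with $\int_0^1(\varphi')^2\le1$.

If $u(x)=\varphi(s_x)$ and $\bar u$ is the mean of $u$, then
\[
\frac1N\sum_{x=1}^N(u(x)-\bar u)^2=\sd(\varphi\circ s)^2\,,\qquad
R\,\cE(u)=\sum_{x=1}^{N-1}\frac{[\varphi(s_{x+1})-\varphi(s_x)]^2}{s_{x+1}-s_x}
\le\int_0^1(\varphi')^2\,.
\]
The inequality is an equality when $\varphi$ is the linear interpolation of
$u$. The variational formula $\gl=\min_u\cE(u)/\sum_x(u(x)-\bar u)^2$
therefore gives the first identity in
\[
\gk^{-1/2}=\sup_{\varphi\in\mathcal H}\sd(\varphi\circ s)\,,\qquad\qquad
\pi^{-1}=\sup_{\varphi\in\mathcal H}\sd(\varphi)\,.
\]
The second is Wirtinger's inequality, whose extremal functions are multiples
of $\cos(\pi a)$ up to additive constants. Every $\varphi\in\mathcal H$
satisfies $|\varphi(a)-\varphi(b)|\le\sqrt{|a-b|}$, hence
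$|\varphi\circ s-\varphi|\le\sqrt{\delta_N}$. It follows that
$|\gk^{-1/2}-\pi^{-1}|\le\sqrt{\delta_N}$. Finally, $N^2\gl=\gk N/R$.
\end{proof}

\section{The lower bound on the mixing time}\label{sec:lower}
This section proves the first inequality of Theorem \ref{th:bounds}.

\begin{proposition}\label{prop:lower}
For all $t\ge0$, we have $d_{N,k}(t)\ge1-64\,\gk^2e^{2\gl t}/k$.
\end{proposition}

\subsection{Negative correlations}
The next fact is classical \cite[Section VIII.1]{Lig85}. We include its
short proof.

\begin{lemma}\label{lem:neg}
The function $u_t(x):=\bE[\eta_t^\xi(x)]$ solves $\partial_tu_t=Lu_t$, and
$\bE[\eta_t^\xi(x)\eta_t^\xi(y)]\le u_t(x)u_t(y)$ for all $x\ne y$.
\end{lemma}

\begin{proof}
Identify $\gO_{N,2}$ with the set of pairs $x<y$, and let
$v_t(x,y):=\bE[\eta_t^\xi(x)\eta_t^\xi(y)]$. Applying $\cL_{N,k}$ to the
functions $\xi(x)$ and $\xi(x)\xi(y)$ gives $\partial_tu_t=Lu_t$ and
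$\partial_tv_t=\cL_{N,2}v_t$. Hence $C_t(x,y):=u_t(x)u_t(y)-v_t(x,y)$ solves
\[
\partial_tC_t(x,y)=\cL_{N,2}C_t(x,y)+\ind_{\{y=x+1\}}\,c_x\,[u_t(y)-u_t(x)]^2\,,
\qquad C_0=0\,.
\]
The source term is nonnegative and $e^{t\cL_{N,2}}$ preserves positivity, so
$C_t\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Let $Lg=-\gl g$ with $\max|g|=1$. Changing the sign of $g$ if needed, we may
assume that $g\ge0$ on at least $N/2$ sites. Since $g$ has sum zero,
\eqref{eq:sup} gives
\[
1\;\le\;R\gl\sum_xg(x)^2\;\le\;R\gl\sum_x|g(x)|\;=\;\frac{2\gk}N\sum_xg^+(x)\,.
\]
Set $\Phi(\eta):=\sum_xg(x)\eta(x)$, and let $\xi$ occupy $k$ sites where $g$
is largest. As $k\le N/2$, the function $g$ is nonnegative on these sites,
so $\Phi(\xi)\ge\frac kN\sum_xg^+(x)\ge k/(2\gk)$. By Lemma \ref{lem:neg} and
the symmetry of $L$,
\[
M:=\bE[\Phi(\eta_t^\xi)]=e^{-\gl t}\Phi(\xi)\;\ge\;\frac{ke^{-\gl t}}{2\gk}\,.
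\]
Write $g=g^+-g^-$ and apply the negative correlations to each part. We get
\[
\Var\big[\Phi(\eta_t^\xi)\big]\;\le\;2\sum_x\big[g^+(x)^2+g^-(x)^2\big]u_t(x)
\;\le\;2k\,.
\]
Letting $t\to\infty$ shows that, under $\mu$, the function $\Phi$ has mean
zero and variance at most $2k$. By Chebyshev's inequality,
\[
d_{N,k}(t)\;\ge\;P_t^\xi(\Phi\ge M/2)-\mu(\Phi\ge M/2)\;\ge\;1-\frac{16k}{M^2}
\;\ge\;1-\frac{64\,\gk^2e^{2\gl t}}k\,.
\]
This proves the proposition. \qed

\section{The upper bound on the mixing time}\label{sec:upper}
This section proves the second inequality of Theorem \ref{th:bounds}.

\begin{proposition}\label{prop:upper}
For all $t\ge0$, we have $d_{N,k}(t)\le4\gk\sqrt k\,e^{-\gl t}$.
\end{proposition}

For a law $\nu$ on $\gO_{N,k}$, we write $\nu^x(\xi):=\nu(\xi\circ\tau_x)$.

\subsection{An inequality for symmetric functions}
We call $F:\bbR^n\to\bbR$ a \emph{step function} if there is a partition of
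$\bbR$ into finitely many intervals such that $F(u)$ depends only on which
interval contains each coordinate $u_i$. We then denote by
$J_F(u_2,\dots,u_n)$ the total variation of $u_1\mapsto F(u)$ on $\bbR$, that
is, the sum of the absolute values of its jumps.

\begin{lemma}\label{lem:sym}
Let $U,U'$ be independent and uniform on $[0,1]^n$, and let $F$ be a step
function invariant under permutations of the coordinates. Then
\[
\bE|F(U)-F(U')|\;\le\;\sqrt n\;\bE\big[J_F(U_2,\dots,U_n)\big]\,.
\]
\end{lemma}

Resampling the coordinates one at a time would give the factor $n$. Symmetry
saves a factor $\sqrt n$, because order statistics fluctuate on the scale
$1/\sqrt n$.

\begin{proof}
We first show that every smooth symmetric $F$ satisfies
\begin{equation}\label{eq:smooth}
\bE|F(U)-F(U')|\;\le\;\sqrt n\;\bE|\partial_1F(U)|\,.
\end{equation}
Let $Z=(Z_1,\dots,Z_{n+1})$ be a standard Gaussian vector in
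$(\bbR^2)^{n+1}$, and set
\[
S_j(Z):=\frac{|Z_1|^2+\dots+|Z_j|^2}{|Z|^2}\,,\qquad 1\le j\le n\,.
\]
The variables $|Z_i|^2$ are independent exponentials with the same mean.
Hence $S=(S_1,\dots,S_n)$ has the law of the increasing rearrangement of $U$,
and is independent of $|Z|$. In particular, $G(Z):=F(S(Z))$ has the law of
$F(U)$. The $i$-th block of $\nabla S_j$ equals
$2(\ind_{\{i\le j\}}-S_j)Z_i/|Z|^2$, so
\[
|\nabla S_j|^2=\frac{4S_j(1-S_j)}{|Z|^2}\le\frac1{|Z|^2}\,,
\qquad\text{and thus}\qquad
|\nabla G|\le\frac1{|Z|}\sum_{j=1}^n|(\partial_jF)(S)|\,.
\]
The function $\sum_j|\partial_jF|$ is symmetric, and
$\bE|Z|^{-2}=1/(2n)$ in dimension $2n+2$. By independence,
\begin{equation}\label{eq:grad}
\bE|\nabla G(Z)|\;\le\;\frac1{\sqrt{2n}}\sum_{j=1}^n\bE|\partial_jF(U)|
\;=\;\sqrt{\frac n2}\;\bE|\partial_1F(U)|\,.
\end{equation}
Let $Z'$ be an independent copy of $Z$, and let
$Z^\theta:=Z\cos\theta+Z'\sin\theta$. Almost surely this path avoids the
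origin. For each $\theta$, the pair $(Z^\theta,\partial_\theta Z^\theta)$ has
the law of $(Z,Z')$. Therefore
\[
\bE|G(Z)-G(Z')|\le\int_0^{\pi/2}
\bE\big|\nabla G(Z^\theta)\cdot\partial_\theta Z^\theta\big|\,\dd\theta
=\frac\pi2\,\bE|\nabla G(Z)\cdot Z'|=\sqrt{\frac\pi2}\;\bE|\nabla G(Z)|\,.
\]
Together with \eqref{eq:grad} and $\sqrt\pi/2\le1$, this proves
\eqref{eq:smooth}.

Now let $F$ be a symmetric step function. Apply \eqref{eq:smooth} to
$F_\delta(u):=\bE[F(u+\delta B)]$, where $B$ is a standard Gaussian vector in
$\bbR^n$. Total variation is convex and translation invariant, so
\[
\int_0^1|\partial_1F_\delta(u)|\,\dd u_1\;\le\;
\bE\big[J_F(u_2+\delta B_2,\dots,u_n+\delta B_n)\big]\,.
\]
Both $F$ and $J_F$ are bounded, and continuous outside finitely many
hyperplanes. Letting $\delta\to0$, we conclude by dominated convergence.
\end{proof}

\subsection{From adjacent transpositions to the uniform law}

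\begin{proposition}\label{prop:cheeger}
For $1\le k\le N/2$ and every law $\nu$ on $\gO_{N,k}$,
\[
\|\nu-\mu\|_{\TV}\;\le\;\frac N{\sqrt k}\sum_{x=1}^{N-1}\|\nu-\nu^x\|_{\TV}\,.
\]
\end{proposition}

\begin{proof}
Let $f:=\nu/\mu$, let $\nabla_xf(\xi):=f(\xi\circ\tau_x)-f(\xi)$, and set
$I:=\sum_x\|\nu-\nu^x\|_{\TV}=\frac12\sum_x\mu(|\nabla_xf|)$.

Given $u\in\bbR^k$ and $v\in\bbR^{N-k}$, list their $N$ coordinates in
increasing order, with those of $u$ first in case of a tie. Write $1$ for a
coordinate of $u$ and $0$ for a coordinate of $v$. This produces a word
$\omega(u,v)\in\gO_{N,k}$. The function $H(u,v):=f(\omega(u,v))$ is a
symmetric step function of $u$ when $v$ is fixed, and of $v$ when $u$ is
fixed.

Let $U,U'$ be uniform on $[0,1]^k$ and $V,V'$ uniform on $[0,1]^{N-k}$, all
independent. The words $\omega(U,V)$ and $\omega(U',V')$ are independent with
law $\mu$. By Jensen's inequality and the triangle inequality,
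\begin{equation}\label{eq:twosteps}
2\|\nu-\mu\|_{\TV}=\mu(|f-\mu(f)|)\;\le\;
\bE|H(U,V)-H(U',V)|+\bE|H(U',V)-H(U',V')|\,.
\end{equation}

We bound the first term by Lemma \ref{lem:sym}, conditionally on $V$. The
$N-1$ points $U_2,\dots,U_k,V_1,\dots,V_{N-k}$ are almost surely distinct,
and they form a uniform word $\zeta\in\gO_{N-1,k-1}$. Let $\zeta_{[x]}$ be
the word obtained from $\zeta$ by inserting a $1$ so that it occupies
position $x$. As $u_1$ runs over $\bbR$, the word
$\omega((u_1,U_2,\dots,U_k),V)$ runs through
$\zeta_{[1]},\dots,\zeta_{[N]}$ in this order. Moreover,
$\zeta_{[x+1]}=\zeta_{[x]}\circ\tau_x$, and $\zeta_{[x]}$ has law
$\mu(\,\cdot\mid\xi(x)=1)$. Hence
\[
\bE\big[J_{H(\cdot,V)}(U_2,\dots,U_k)\big]
=\sum_{x=1}^{N-1}\bE\big|\nabla_xf(\zeta_{[x]})\big|
=\frac Nk\sum_{x=1}^{N-1}\mu\big(|\nabla_xf|\,\ind_{\{\xi(x)=1\}}\big)
=\frac Nk\,I\,.
\]
The last equality holds because $|\nabla_xf|$ is invariant under $\tau_x$
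and vanishes unless $\xi(x)\ne\xi(x+1)$.

The first term in \eqref{eq:twosteps} is thus at most $NI/\sqrt k$.
Exchanging the roles of $0$ and $1$, the second is at most
$NI/\sqrt{N-k}\le NI/\sqrt k$.
\end{proof}

\subsection{The effect of one transposition}

\begin{lemma}\label{lem:swap}
Let $\xi\in\gO_{N,k}$, $t\ge0$ and $\nu=P_t^\xi$. For $1\le x<N$,
\[
\|\nu-\nu^x\|_{\TV}\;\le\;\sum_{y:\,\xi(y)=1}\ \sum_{z:\,\xi(z)=0}|D_x(y,z)|\,,
\]
where $D_x(y,z):=p_t(x,y)\,p_t(x+1,z)-p_t(x,z)\,p_t(x+1,y)$.
\end{lemma}

\begin{proof}
We follow backwards in time the contents found at $x$ and $x+1$ at time $t$.
For $0\le s\le t$, let $X_s$ and $Y_s$ be the images of $x$ and $x+1$ under
the product of those factors $\tau_{y_i}^{b_i}$ in \eqref{eq:product} whose
rings lie in $[t-s,t]$. Thus $\eta_t^\xi(x)=\xi(X_t)$ and
$\eta_t^\xi(x+1)=\xi(Y_t)$. Let $T$ be the first $s$ such that
$\{X_{s-},Y_{s-}\}$ is an edge whose clock rings at time $t-s$, with
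$T=\infty$ if there is no such $s$.

If $T\le t$, flip the bit $b_i$ of that ring; otherwise change nothing. The
index $i$ is determined by the clocks and by $b_{i+1},\dots,b_m$, and is not
altered by the flip. Given the clocks, this operation is therefore an
involution on the bits, and it preserves their uniform law. So the
configuration $\eta'$ built from the new bits also has law $\nu$.

On $\{T\le t\}$, the permutation
$\sigma:=\tau_{y_{i+1}}^{b_{i+1}}\circ\cdots\circ\tau_{y_m}^{b_m}$ maps
$\{x,x+1\}$ onto $\{y_i,y_i+1\}$. Hence
$\tau_{y_i}\circ\sigma=\sigma\circ\tau_x$, which gives
$\eta'=\eta_t^\xi\circ\tau_x$. The same identity holds on
$\{T>t,\ \xi(X_t)=\xi(Y_t)\}$, where both sides equal $\eta_t^\xi$. Since
$\eta_t^\xi\circ\tau_x$ has law $\nu^x$, we obtain
\begin{equation}\label{eq:coupling}
\|\nu-\nu^x\|_{\TV}\;\le\;\bP\big[T>t,\ \xi(X_t)\ne\xi(Y_t)\big]\,.
\end{equation}

The law of the clocks and bits is invariant under time reversal. Before $T$
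we have $X<Y$, and the two coordinates are moved by distinct edges. When
$(X,Y)=(y,y+1)$, the time $T$ occurs at rate $2c_y$. This is also the rate at
which two independent walks at $y$ and $y+1$ meet. Consequently, $(X,Y)$
killed at $T$ is a pair of independent walks with generator $L$, started
from $(x,x+1)$ and killed when they meet.

Let $y<z$. Two such walks cannot end at $(z,y)$ without meeting. Exchanging
their paths after the first meeting shows that the probability of meeting
and ending at $(y,z)$ equals the probability of ending at $(z,y)$. This
gives the Karlin--McGregor formula
\[
\bP[T>t,\ X_t=y,\ Y_t=z]\;=\;D_x(y,z)\,,\qquad y<z\,.
\]
We insert it in \eqref{eq:coupling} and use $D_x(z,y)=-D_x(y,z)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
Since $\gk\ge1$, the claimed bound exceeds $1$ when $t<1/\gl$. So let
$t\ge1/\gl$. The function $p_t(\cdot,y)$ has mean $1/N$ and total variation at
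most $W_t$, hence it is bounded by $1/N+W_t$. From
\[
D_x(y,z)=p_t(x,y)\,[p_t(x+1,z)-p_t(x,z)]-p_t(x,z)\,[p_t(x+1,y)-p_t(x,y)]
\]
we get $\sum_x|D_x(y,z)|\le2W_t(1/N+W_t)$. The double sum in Lemma
\ref{lem:swap} has at most $kN$ terms, so Proposition \ref{prop:cheeger}
gives
\[
d_{N,k}(t)\;\le\;\frac N{\sqrt k}\cdot kN\cdot2W_t\Big(\frac1N+W_t\Big)
\;=\;2\sqrt k\,NW_t\,(1+NW_t)\,.
\]
If $NW_t\le1$, it follows that $d_{N,k}(t)\le4\sqrt k\,NW_t$. If $NW_t>1$, the
same inequality is trivial. Lemma \ref{lem:heat} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:main}}
Propositions \ref{prop:lower} and \ref{prop:upper} together are Theorem
\ref{th:bounds}. They imply that, for every $\gep\in(0,1)$,
\[
-\frac1\gl\log\frac{8\gk}{\sqrt{1-\gep}}\;\le\;\tmix(\gep)-\frac{\log k}{2\gl}
\;\le\;\frac1\gl\log\frac{4\gk}\gep\,.
\]
Under \eqref{LLN}, Lemma \ref{lem:gap} gives $\gk\to\pi^2$ and
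$1/\gl=(1+o(1))N^2/\pi^2$. Both error terms are then $O_\gep(N^2)$, and the
theorem follows because $\log k_N\to\infty$. \qed

\end{document}
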